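\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Volumes and symplectic mapping tori]{Volumes of symplectic leaves and the mapping torus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of a theorem of Guillemin, Miranda and Pires: a compact connected corank one Poisson manifold with closed defining forms and a compact leaf is a symplectic mapping torus.

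The gluing time is written down in advance, as the volume of the manifold divided by the volume of the leaf. A comparison of volumes then yields the theorem.
\end{abstract}
\maketitle

\section{Introduction}

The symplectic foliation $\cF$ of an oriented regular Poisson manifold $M$ of corank one carries two obstruction classes, $c_\cF$ and $\sigma_\cF$. Guillemin, Miranda and Pires \cite[Theorem 19]{GMP} proved that if both vanish, $M$ is compact and connected, and some leaf $L$ is compact, then $M$ is the mapping torus of a symplectomorphism of $L$, with the leaves as fibers. In this note we deduce their theorem from the pigeonhole principle for volumes.

In Section \ref{forms} we recall the two classes and extract a pair of closed forms from their vanishing. In Section \ref{flow} we use the Reeb flow of this pair to define a local diffeomorphism $L\times\RR\to M$ which respects the volume forms.

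Section \ref{volume} contains the whole global argument: for
$$T=\vol(M)/\vol(L),$$
this map sends $L\times[0,T)$ bijectively onto $M$. In Section \ref{poisson} we read off the mapping torus theorem (Theorem \ref{main}). We use only basic calculus on manifolds, and no result from the works discussed next.

The proof in \cite{GMP} first shows that every leaf is compact and that $\cF$ is a fibration. This is done either by adapting the proof of Reeb's stability theorem, or by constructing saturated neighbourhoods and patching them together. The monodromy is then identified with the help of a transverse Poisson vector field. The fibration can also be obtained from the classical theory of the period group of a closed one-form \cite[Chapter 9]{CC}. The theorems of Tischler \cite{Tischler} and Li \cite{Li} need no compact leaf, but they perturb the foliation.

The closest earlier arguments, and the shortest we know, work directly with the map $L\times\RR\to M$. They appear in Bazzoni and Marrero \cite[Theorem A]{BM} for locally conformal symplectic manifolds, and in Fernandes and Iglesias Ponte \cite[Section 2.5]{FI} for cosymplectic groupoids. The vector field we use is that of \cite{GMP}, and the map, the formulas (\ref{pullback}) and the final passage to a quotient are as in \cite{BM,FI}. In the present setting, that route has three separate things to establish:
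\begin{enumerate}
\item the map is onto, which is seen by flowing out the other leaves to show that the complement of the image is open (see also \cite[Lemma 3.1]{VO});
\item the leaf $L$ returns to itself under the flow;
\item there is a first return, which is seen from transversality to an embedded leaf or from the classification of closed subgroups of $\RR$.
\end{enumerate}
Our simplification is to replace these three steps by one comparison of volumes, Proposition \ref{key}. It flows out only the leaf $L$, needs no separate discreteness argument, and gives the value of the first return time as well.

Forcing a return by volume is the idea of Poincar\'e's recurrence theorem \cite{Poincare}, and the expression for $T$ is an instance of the flow version of Kac's return time formula \cite{Kac}. That integrals over $M$ reduce to the period times integrals over $L$ is known as a consequence of the mapping torus theorem; see Miranda and Nicol\'as \cite[Remark 8.5]{MN}. Here the order is reversed, and the ratio of volumes is used to prove the theorem.

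\section{Introducing the forms and their flow}

\subsection{The obstruction classes and closed defining forms}\label{forms}

Let $M^{2n+1}$ be an oriented compact connected regular Poisson manifold of corank one, without boundary. Write $\cF$ for its symplectic foliation and $\omega_L$ for the symplectic form of a leaf $L$.

\begin{definition}
A \textbf{defining one-form} is a one-form on $M$ with kernel $T\cF$. A \textbf{defining two-form} is a two-form on $M$ whose pullback to each leaf $L$ is $\omega_L$.
\end{definition}

A defining one-form $\alpha_0$ exists because $M$ and the leaves are oriented. A defining two-form $\omega_0$ is obtained by extending the leafwise form by zero on a complement of $T\cF$. The two classes of \cite{GMP} lie in the cohomology of the complex of forms modulo multiples of $\alpha_0$.\footnote{These multiples are exactly the forms $\eta$ that pull back to zero on all leaves, as $d\alpha_0$ and $d\omega_0$ do. Indeed, such a form satisfies $\alpha_0\wedge\eta=0$, and contraction with a vector field $w$ with $\alpha_0(w)=1$ gives $\eta=\alpha_0\wedge\iota_w\eta$.}

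The \textbf{first obstruction class} is $c_\cF=[\beta]$, where $d\alpha_0=\beta\wedge\alpha_0$. Its vanishing means that $\beta=dh+g\alpha_0$ for some functions $g$ and $h$. In that case
$$d(e^{-h}\alpha_0)=e^{-h}(\beta-dh)\wedge\alpha_0=0,$$
so there is a closed defining one-form.

Given a closed defining one-form $\alpha$, the \textbf{second obstruction class} is $\sigma_\cF=[\mu]$, where $d\omega_0=\mu\wedge\alpha$. Its vanishing means that $\mu=d\nu+\gamma\wedge\alpha$ for some one-forms $\nu$ and $\gamma$. In that case the defining two-form $\omega=\omega_0-\nu\wedge\alpha$ satisfies
$$d\omega=(\mu-d\nu)\wedge\alpha=0.$$

These two computations are those of \cite[Section 2]{GMP}. From now on we assume $c_\cF=\sigma_\cF=0$ and fix closed defining forms $\alpha$ and $\omega$.

\subsection{The Reeb flow of a compact leaf}\label{flow}

Since $\omega$ is nondegenerate on $\ker\alpha$, the form $\alpha\wedge\omega^n$ is a volume form and $\ker\omega$ is a line field transverse to $\cF$.

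\begin{definition}
The \textbf{Reeb flow} $\Phi_t$ is the flow of the vector field $v$ determined by $\iota_v\omega=0$ and $\alpha(v)=1$.
\end{definition}

The flow is complete because $M$ is compact, and Cartan's formula gives $\cL_v\alpha=\cL_v\omega=0$. Thus $\Phi_t$ preserves $\alpha$ and $\omega$, and so maps each leaf symplectomorphically onto a leaf.

Fix a compact leaf $L$ and set
$$\Psi:L\times\RR\to M,\qquad \Psi(x,t)=\Phi_t(x).$$
Then, omitting the projection onto $L$ from the notation,
\begin{equation}\label{pullback}
\Psi^*\alpha=dt,\qquad \Psi^*\omega=\omega_L.
\end{equation}
Indeed, these equalities hold on vectors tangent to $L$ by the invariance of $\alpha$ and $\omega$, and they hold after contraction with $\partial_t$ because $d\Psi(\partial_t)=v$. Hence $\Psi$ pulls back the volume form $\alpha\wedge\omega^n$ to the volume form $dt\wedge\omega_L^n$, and the inverse function theorem gives:

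\begin{lemma}\label{local}
The map $\Psi$ is locally a volume-preserving diffeomorphism. In particular, it is open.
\end{lemma}

\section{The case with a compact leaf}

\subsection{The first return time: a volume result}\label{volume}

Orient $M$ by $\alpha\wedge\omega^n$ and $L$ by $\omega_L^n$, and put
\begin{equation}\label{period}
T=\frac{\vol(M)}{\vol(L)}=\frac{\int_M\alpha\wedge\omega^n}{\int_L\omega_L^n}\in(0,\infty).
\end{equation}
The cylinder $C_s=L\times[0,s)$ has volume $s\vol(L)$. By Lemma \ref{local} and change of variables, $\Psi:C_s\to M$ cannot be surjective when $s<T$, and cannot be injective when $s>T$.

\begin{definition}
A number $s>0$ is a \textbf{return time} if $\Phi_s(L)$ meets $L$. Both sets being leaves, this is the same as $\Phi_s(L)=L$.
\end{definition}

\begin{proposition}\label{key}
The number $T$ is the smallest return time, and $\Psi:C_T\to M$ is a bijection.
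\end{proposition}

\begin{proof}
(a) \emph{If $s$ is a return time, then $\Psi(C_s)=M$.} Indeed, the leaf $\Phi_t(L)$ is then $s$-periodic in $t$, so the set
$$\Psi(C_s)=\Psi(L\times[0,s])=\Psi(L\times\RR)$$
is both compact and open in the connected manifold $M$.

(b) \emph{If $\Psi$ is not injective on $C_s$, then there is a return time less than $s$.} Indeed, two distinct points of $C_s$ with the same image lie at different heights $a<b$, and $\Phi_a(x)=\Phi_b(y)$ gives $\Phi_{b-a}(y)=x$.

Now compare volumes. By (a) no return time is less than $T$, and by (b) there is one less than $s$ for every $s>T$. So there are return times $s_k\to T$. For $x\in L$, the point $\Phi_T(x)=\lim\Phi_{s_k}(x)$ lies in the closed set $L$, and hence $T$ is the smallest return time. Taking $s=T$, surjectivity follows from (a) and injectivity from (b).
\end{proof}

\subsection{The mapping torus: the Poisson result}\label{poisson}

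By Proposition \ref{key}, $\phi=\Phi_T|_L$ is a symplectomorphism of $L$. Its \textbf{mapping torus} $L_\phi$ is the quotient of $L\times\RR$ by the free and proper $\ZZ$-action generated by\footnote{The map $(x,u)\mapsto[x,(1-u)T]$ identifies the model used in \cite{GMP}, namely $L\times[0,1]$ with $(x,0)\sim(\phi(x),1)$, with $L_\phi$.}
$$(x,t)\longmapsto(\phi(x),t-T).$$
The coordinate $t$ makes $L_\phi$ a fiber bundle over $\SSS^1=\RR/T\ZZ$ with fiber $L$, and the forms $dt$ and $\omega_L$ descend to it.

Since $\Phi_{t-T}(\phi(x))=\Phi_t(x)$, the map $\Psi$ descends to a local diffeomorphism $L_\phi\to M$. Each $\ZZ$-orbit meets $C_T$ exactly once, so by Proposition \ref{key} this map is bijective, and is therefore a diffeomorphism.

It sends the fiber over $t$ onto the leaf $\Phi_t(L)$. These leaves cover $M$, so there are no others. By (\ref{pullback}) it is a symplectomorphism on each fiber, and hence an isomorphism of Poisson manifolds. Finally, $v$ projects to $\partial_t$ on $\RR/T\ZZ$. The horizontal lifts of the base loop for the connection $\ker\omega=\RR v$ are thus the paths $\Phi_t(x)$ with $x\in L$ and $0\le t\le T$, so the holonomy is $\phi$. We have proved:

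\begin{theorem}[Guillemin--Miranda--Pires]\label{main}
Suppose that the symplectic foliation $\cF$ of an oriented, compact, connected, regular corank one Poisson manifold $M$ satisfies $c_\cF=\sigma_\cF=0$ and has a compact leaf $L$. Then all leaves are symplectomorphic to $L$, and they are the fibers of a fibration $M\to\SSS^1$.

The holonomy of this fibration, for the connection $\ker\omega$, is a symplectomorphism $\phi:L\to L$, and $M$ is isomorphic as a Poisson manifold to the mapping torus of $\phi$. Explicitly, $\phi=\Phi_T|_L$ with $T$ given by \eqref{period}.
\end{theorem}

\begin{remark}
Compactness of $M$ was used only to know that $v$ is complete and that $\vol(M)$ is finite, so these two conditions may replace it.

The closed two-form is what supplies the invariant volume. In \cite{GMP} it enters only after the fibration has been built, whereas we use it from the start. Our proof therefore bypasses, and does not reprove, the intermediate topological statement \cite[Theorem 13]{GMP}, which involves no two-form.
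\end{remark}

\begin{example}
On $M=\RR^3/\ZZ^3$ take $\alpha=d\theta_3-a\,d\theta_1$ and $\omega=d\theta_1\wedge d\theta_2$. Then $v=\partial/\partial\theta_3$, the volume of $M$ is $1$, and the return times of any leaf are the positive elements of $\ZZ+a\ZZ$.

If $a=p/q$ in lowest terms with $q>0$, each leaf covers the $(\theta_1,\theta_2)$-torus $q$ times and so has area $q$. The first return time is $1/q$, as (\ref{period}) predicts. If $a$ is irrational, the leaves are dense cylinders of infinite area, and there are arbitrarily small return times.
\end{example}

\end{document}
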